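\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A One-Game Proof of the Separation Between\\Strategic and Nonstrategic Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One way to keep a model of human play from being strategic is to let it see each outcome only through a single score. Wright and Leyton-Brown made this precise by proving that none of their \emph{elementary} models responds both to dominance and to other agents' utilities. Their proof proceeds by contradiction, distinguishes three cases, and compares a pair of $2\times2$ games. We give a direct proof of the full theorem that has no case split and applies dominance responsiveness once, to a game with two outcomes. The proof yields a single inequality, which also (1) determines exactly which scores permit strategic behavior and (2) gives a short derivation of their theorem on convex combinations.
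\end{abstract}

\noindent\textbf{Keywords:} behavioral game theory; bounded rationality; level-0 behavior; elementary models

\section{Introduction}

Many accounts of human play assume that people reason about one another for only a few steps \citep[e.g.,][]{nagel95,camerer04}. Such reasoning has to start somewhere, and the starting point is a ``level-0'' agent who is supposed not to reason strategically at all. This is easy to believe of an agent who chooses uniformly at random. It is harder to believe when level-0 behavior is learned by a neural network \citep{hartford16}, and \citet{deon25} show that such a network can in fact express strategic reasoning.

\citet{wlb} supply a guarantee against this possibility. They call a model \emph{minimally strategic} if it favors sufficiently dominant actions and sometimes reacts to other agents' utilities. They call it \emph{elementary} if it sees each outcome only through one suitably restricted number, the outcome's \emph{potential}. Their main result (their Theorem~3) is that no model is both.\footnote{Definitions and theorem numbers refer to the revised version of arXiv:1812.11571, which uses non-encoding potentials and includes the results on convex combinations.} Their framework has since been used in econometrics \citep{chui22}. It also underlies the network of \citet{deon25}, whose main text invokes the separation result for convex combinations without reproving it. The original proof of the main theorem is the only one we know.

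This paper gives a simpler proof. We ask what the model does when its two actions have the same potential, and then attach the better outcome to an action that it does not favor. This shows that a model that respects dominance needs a potential that determines the agent's own utility up to a bounded error. The theorem can be read off from that bound.

The original proof is already short, and ours builds on it. The central observation, that utility vectors of equal potential can be exchanged without the model noticing, is due to \citet{wlb}. Choosing the input after seeing the response is a standard adversary argument, and a related step appears in the proof of their Theorem~5, where one of two actions is taken to be the favored one without loss of generality. Our contribution is to use this choice to remove both the second game and the case analysis. We use none of their results.

\section{Background}

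We first restate the definitions of \citet{wlb}.

\subsection{Games and Behavioral Models}

A game $G=(N,A,u)$ has agents $N=\{1,\dots,n\}$, a product $A=A_1\times\dots\times A_n$ of finite action sets, and a utility vector $u(a)\in\R^n$ for each $a\in A$. A \emph{behavioral model} $f_i$ for agent $i$ assigns to each game a probability distribution $f_i(G)$ on $A_i$. We fix $i$ and an arbitrary $n\ge2$ throughout.\footnote{This loses nothing for models defined on games with varying numbers of agents, even if the potential varies with $n$. Two games that witness other responsiveness have the same $n\ge2$ agents, and the restriction of a dominance responsive elementary model to that $n$ is still dominance responsive and elementary.}

\subsection{Strategic Behavioral Models}

A strategic agent is expected to attend both to the interests of others and to its own.

\begin{definition}[Other responsiveness]
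A model $f_i$ is \emph{other responsive} if $f_i(G)\ne f_i(G')$ for some games $G$ and $G'$ that share $N$, $A$, and $u_i$.
\end{definition}

\begin{definition}[Dominance responsiveness]
An action $a_i^+$ is \emph{$\zeta$-dominant} if $u_i(a_i^+,a_{-i})>u_i(a_i,a_{-i})+\zeta$ for all $a_i\ne a_i^+$ and all $a_{-i}$. A model is \emph{$\zeta$-dominance responsive} if, in every game with a $\zeta$-dominant action, it gives that action strictly more probability than each alternative. It is \emph{dominance responsive} if this holds for some $\zeta>0$.
\end{definition}

A model with both properties is \emph{minimally strategic}. All other models are \emph{strongly nonstrategic}.

\subsection{Elementary Behavioral Models}

A \emph{potential} is a function $\varphi:\R^n\to\R$. It turns a game $G$ into the table $\Phi(G)=(\varphi(u(a)))_{a\in A}$. Since one real number can encode a whole vector, the potential has to be restricted.

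\begin{definition}[Dictatorial and non-encoding potentials]
Agent $j$ is a \emph{dictator} for $\varphi$ if $x_j=y_j$ implies $\varphi(x)=\varphi(y)$. A potential with a dictator is \emph{dictatorial}. A potential is \emph{non-encoding} if, for each agent $j$ and each $b>0$, some $x,y\in\R^n$ satisfy $\varphi(x)=\varphi(y)$ and $|x_j-y_j|>b$.
\end{definition}

\begin{definition}[Elementary model]
A model is \emph{elementary} if it has the form $f_i(G)=h(\Phi(G))$, where the potential is dictatorial or non-encoding and $h$ is any map from tables indexed by $A$ to distributions on $A_i$.
\end{definition}

\section{No Elementary Model is Minimally Strategic}

Call a game a \emph{binary choice} if $i$ has two actions and every other agent has one. Such a game is just a pair of utility vectors, and its table is a pair of numbers.

\begin{theorem}[{\citealp[Theorem~3]{wlb}}]\label{thm:main}
All elementary models are strongly nonstrategic.
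\end{theorem}

\begin{proof}
Let $f_i=h\circ\Phi$ be elementary, with potential $\varphi$, and $\zeta$-dominance responsive. We show that it is not other responsive.

Take any $x,y\in\R^n$ with the same potential $c$. Let $a_i$ be an action that has probability at most $1/2$ under $h(c,c)$, and let $G$ be the binary choice in which $a_i$ yields $x$ and the other action yields $y$. Since $f_i(G)=h(c,c)$, the action $a_i$ is not $\zeta$-dominant in $G$. Thus, for all $x$ and $y$,
\begin{equation}\label{eq:bound}
\varphi(x)=\varphi(y)\quad\Longrightarrow\quad x_i-y_i\le\zeta.
\end{equation}
This rules out non-encoding, so $\varphi$ has a dictator. The dictator is $i$, because by \eqref{eq:bound}, raising $x_i$ alone by $\zeta+1$ changes $\varphi(x)$. Hence $\Phi$, and with it $f_i$, depends on the utilities only through $u_i$.
\end{proof}

For example, suppose that a model for agent~1 sees only total welfare, $\varphi(x)=x_1+x_2$. Faced with the table $(0,0)$, it plays some action at most half of the time. Let that action yield $(M,-M)$ and the other yield $(0,0)$. The table is still $(0,0)$, so the model fails to favor the dominant action however large $M$ is.

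\paragraph{Other action spaces.}
Binary choices are only a convenience. On any $A$ with $|A_i|\ge2$, let $a_i$ be a least likely action under $h$ at the table whose entries all equal $c$. Let the utility vector be $x$ whenever $i$ plays $a_i$, and $y$ otherwise. Then \eqref{eq:bound} follows in the same way, so the theorem also holds within the games on any one such action space.

\medskip
The accompanying partition result is immediate; its converse half is argued as in the original.

\begin{corollary}[{\citealp[Theorem~4]{wlb}}]
Among dominance responsive models, the elementary ones are exactly those that are not other responsive.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives one inclusion. Conversely, a model that is not other responsive is a function of the table $(u_i(a))_{a\in A}$, which is $\Phi(G)$ for the dictatorial potential $\varphi(x)=x_i$.
\end{proof}

The proof of Theorem~\ref{thm:main} extracts only the bound \eqref{eq:bound} from dominance responsiveness. We next show that this bound is exactly the right condition on the potential.

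\begin{proposition}\label{prop:exact}
Let $\varphi$ be any potential. Some model of the form $h\circ\Phi$ is minimally strategic if and only if \eqref{eq:bound} holds for some $\zeta>0$ and $i$ is not a dictator for $\varphi$.
\end{proposition}

\begin{proof}
\emph{Only if.} The derivation of \eqref{eq:bound} placed no restriction on $\varphi$. If $i$ were a dictator, the model would not be other responsive.

\emph{If.} Choose $x,y$ with $x_i=y_i$ and $\varphi(x)\ne\varphi(y)$. Define an estimate $d$ of $i$'s utility by $d(\varphi(x))=x_i+1$, $d(\varphi(y))=y_i$, and $d(c)=\inf\{z_i:\varphi(z)=c\}$ at every other value $c$ of $\varphi$. Set $d=0$ outside the range of $\varphi$. By \eqref{eq:bound}, $d$ is finite and $|d(\varphi(z))-z_i|\le\zeta+1$ for all $z$. The model
\[
f_i(G)(a_i)\;\propto\;\exp\Big[\sum_{a_{-i}}d\big(\varphi(u(a_i,a_{-i}))\big)\Big]
\]
is a function of $\Phi(G)$. It is dominance responsive, since the sum for a $(2\zeta+2)$-dominant action exceeds the sum for any other action term by term. It is other responsive, since the binary choices $(x,y)$ and $(y,y)$ share $u_i$, yet their first actions receive probabilities $e/(1+e)$ and $1/2$.
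\end{proof}

\section{Convex Combinations Require No Further Collisions}

\citet{wlb} also prove that an average of elementary models cannot be a quantal best response to dominance responsive opponents. They do so by building another pair of games from utility vectors whose potentials collide. We can instead reuse the argument above.

Given $\lambda>0$ and models $f_{-i}$ for the other agents, the \emph{quantal best response} \citep{mckelvey95} is the model
\[
q_i(G)(a_i)\propto\exp[\lambda\,u_i(a_i,f_{-i}(G))],
\]
where $u_i$ is extended to independent randomized play by taking expectations.

\begin{theorem}[{\citealp[Theorem~5]{wlb}}]\label{thm:convex}
If every model in $f_{-i}$ is dominance responsive, then $q_i$ is not a convex combination of finitely many elementary models.
\end{theorem}

\begin{proof}
Suppose that $q_i=\sum_{k=1}^K w_kf_i^{(k)}$, with each $f_i^{(k)}$ elementary and each $w_k>0$. Choose $\zeta>0$ so that $e^{-\lambda\zeta}<w_k/2$ for all $k$. In a binary choice $G$ with a $\zeta$-dominant action, the dominated action $a_i$ satisfies
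\[
w_kf_i^{(k)}(G)(a_i)\le q_i(G)(a_i)<e^{-\lambda\zeta}<w_k/2.
\]
So each $f_i^{(k)}$ is $\zeta$-dominance responsive on binary choices, which is all that the proof of Theorem~\ref{thm:main} uses. Therefore no $f_i^{(k)}$ is other responsive, and neither is $q_i$.

However, $q_i$ is other responsive, by the following construction from \citet[Lemma~3]{wlb}. Take $j\ne i$, with $f_j$ being $\zeta'$-dominance responsive. Give $i$ and $j$ the actions $0$ and $1$, and give any remaining agents one action and zero utility. Pay $i$ one unit if $a_i=a_j$ and nothing otherwise. For $t\in\{0,1\}$, let $G_t$ pay $j$ the amount $\zeta'+1$ if $a_j=t$ and nothing otherwise. Then $f_j(G_t)(t)>1/2$, and so $q_i(G_t)(t)>1/2$. Thus $q_i(G_0)\ne q_i(G_1)$, although the two games share $u_i$.
\end{proof}

\citet{deon25} describe a related property of their network: if it is other responsive, it can be made to play dominated actions with probability bounded away from zero. They prove this in an appendix, which we have not compared with the argument above.

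\section{Discussion and Future Work}

The original proof of Theorem~\ref{thm:main} considers in turn a potential dictated by $i$, a non-encoding potential, and a potential dictated by someone else. In each of the last two cases it finds two vectors of equal potential, builds two $2\times2$ games with their rows exchanged, and applies dominance responsiveness to both games to reach a contradiction. Our proof treats all potentials alike, builds one game with two outcomes, and applies dominance responsiveness once. The definition of an elementary potential enters only at the end, when it is checked against \eqref{eq:bound}. Proposition~\ref{prop:exact} shows that this check loses nothing: a potential forces strongly nonstrategic behavior precisely when it is dictated by $i$ or violates \eqref{eq:bound} for every $\zeta$.

We have not treated the \emph{filtered} combinations of \citet[Theorem~6]{wlb}, which may discard some components' predictions before averaging. Our test uses a constant table, and a filter may discard exactly the prediction made there. Their result assumes a uniform version of non-encoding, and it would be interesting to find a counterpart of Proposition~\ref{prop:exact} in that setting.

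\end{document}
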